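\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\uhr}{\mathbin{\upharpoonright}}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf A short proof of the unitary equivalence between self-adjoint extensions and their parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For a boundary triplet with Weyl function $(m(z)-T)/n(z)$, Pankrashkin found an
operator-valued integral which transforms the spectral measure of $T$ into that of the
corresponding self-adjoint extension in a spectral gap. We give a short proof of his theorem.
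The point is that a suitably normalized Riemann--Stieltjes sum of this integral diagonalizes
exactly another self-adjoint extension, whose boundary condition tends to the given one as the
partition is refined. The theorem then follows from norm resolvent convergence, and no boundary
values of resolvents are needed.
\end{abstract}

\section{Introduction}

Consider a symmetric operator $S$ in a separable Hilbert space $\cH$, assumed to be closed, densely
defined and of equal deficiency indices. To describe its self-adjoint extensions we fix a
\emph{boundary triplet}, that is, a Hilbert space $\cG$ and linear maps
$\Gamma,\Gamma':\dom S^*\to\cG$ such that
\begin{itemize}
\item $\langle f,S^*g\rangle-\langle S^*f,g\rangle=\langle\Gamma f,\Gamma'g\rangle-\langle\Gamma'f,\Gamma g\rangle$
for $f,g\in\dom S^*$,
\item $(\Gamma,\Gamma')$ maps $\dom S^*$ onto $\cG\oplus\cG$.
\end{itemize}
The following extensions are self-adjoint, $B$ being any bounded self-adjoint operator in $\cG$:
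\[
H^0:=S^*\uhr\ker\Gamma,\qquad H:=S^*\uhr\ker\Gamma',\qquad H(B):=S^*\uhr\ker(\Gamma'-B\Gamma).
\]
For $z\notin\spec H^0$ the $\gamma$-field and the Weyl function are
\[
\gamma(z):=\big(\Gamma\uhr\ker(S^*-z)\big)^{-1}\in\cL(\cG,\cH),\qquad M(z):=\Gamma'\gamma(z)\in\cL(\cG).
\]
Both are holomorphic, and $\gamma(z)$ is bounded below. From extension theory we need only the
next classical statement, valid for every boundary triplet; see \cite{DM} or \cite[Chapter 14]{Sch}.

\begin{theorem}\label{th-known}
\textup{(a)} For real $\lambda\ne\lambda'$ outside $\spec H^0$ one has $M(\lambda)^*=M(\lambda)$ and
\begin{equation}\label{eq-gg}
\gamma(\lambda')^*\gamma(\lambda)=\frac{M(\lambda)-M(\lambda')}{\lambda-\lambda'},\qquad
\gamma(\lambda)^*\gamma(\lambda)=M'(\lambda).
\end{equation}
\textup{(b)} Let $z\notin\spec H^0$. Then $\ker\big(H(B)-z\big)=\gamma(z)\ker\big(M(z)-B\big)$. Furthermore,
$z\notin\spec H(B)$ if and only if $M(z)-B$ is invertible, and in that case
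\begin{equation}\label{eq-krein}
\big(H(B)-z\big)^{-1}=(H^0-z)^{-1}-\gamma(z)\big(M(z)-B\big)^{-1}\gamma(\bar z)^*.
\end{equation}
\end{theorem}

Here and below ``invertible'' means ``having a bounded, everywhere defined inverse''. We write $E_A$
for the spectral measure of a self-adjoint operator $A$, and $A_\Omega$ for the part of $A$ in
$\ran E_A(\Omega)$. Our standing assumptions are those of \cite{KP12}:
\begin{itemize}
\item $J\subset\RR\setminus\spec H^0$ is an open interval, bounded or not;
\item there are a bounded self-adjoint operator $T$ in $\cG$ and scalar functions $m$, $n$,
holomorphic outside $\spec H^0$ and real on $J$, such that $n$ has no zeros in $J$ and
\begin{equation}\label{eq-weyl}
M(z)=\frac{m(z)-T}{n(z)}.
\end{equation}
\end{itemize}
(The reality of $m$ and $n$ is tacit in \cite{KP12} and explicit in \cite{KP11,LP}.)

In this setting Br\"uning, Geyler and Pankrashkin \cite{BGP} showed that $m$ preserves all spectral
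types between $H$ in $J$ and $T$. The unitary equivalence of $H_J$ and $m^{-1}(T_{m(J)})$ goes back to
Albeverio, Brasche, Malamud and Neidhardt \cite{ABMN} for constant $n$, and to Pankrashkin \cite{KP11}
in general. Both arguments rest on Naimark's dilation theorem and do not exhibit the unitary map.
The map was identified by Pankrashkin in \cite[Theorem 10 and Corollary 11]{KP12}. His result, which we
prove in full below (Lemma \ref{lem-int}, Theorem \ref{th-main} and Corollary \ref{cor-main}), reads as follows:
\begin{itemize}
\item the improper Riemann--Stieltjes integral
\begin{equation}\label{eq-U}
U=\int_J\sqrt{\frac{n(\lambda)}{m'(\lambda)}}\;\gamma(\lambda)\,dE_T\big(m(\lambda)\big)
\end{equation}
exists, and $E_H(\Omega)=UE_T\big(m(\Omega)\big)U^*$ for every Borel set $\Omega\subset J$;
\item $U$ maps $\ran E_T\big(m(J)\big)$ unitarily onto $\ran E_H(J)$, and $m(H_J)=UT_{m(J)}U^*$.
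\end{itemize}

The proof in \cite{KP12} inserts Krein's formula into Stone's formula, evaluates the resulting singular
integrals on a family of test vectors with the help of estimates from \cite{BGP,KP11}, and compares the
outcome with a limit of integral sums. The later paper \cite{LP} quotes the result from there,
and we know of no other proof. We proceed differently. To a partition of a subinterval $I$ of $J$ we
attach a small operator $B$ for which $H(B)$ has only finitely many spectral points in $I$, with
explicit eigenspaces. For $H(B)$ the desired formula is a finite eigenspace expansion, with an
integral sum in place of $U$, and it remains to let $B\to0$. Apart from Theorem \ref{th-known} we use
only the spectral theorem and the continuity of the functional calculus under norm resolvent convergence.

Two ingredients are borrowed from \cite{KP12}: the computation of an eigenprojection by means of \eqref{eq-gg}
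(Proposition 3 there, included as motivation), and the vanishing of cross terms in products of
integral sums (Section 3 there). Approximating an operator by step functions of it is an old device,
familiar from the Weyl--von Neumann theorem. What we add is the choice \eqref{eq-sums} of the
boundary operator and the resulting Lemma \ref{lem-exact}. For general self-adjoint operator functions with
positive derivative there is a spectral theory based on factorization and linearization
\cite{VM,LMM}, which is not used here.

\section{Exact formula for approximating extensions}\label{sec-exact}

By \eqref{eq-gg}, the operator $M'(\lambda)$ is positive and invertible for $\lambda\in J$. Put
\[
K:=\{\lambda\in J:\ m(\lambda)\in\spec T\}.
\]
Part (b) of the next lemma is known \cite[Section 2.2]{KP11}, but it has a direct proof.

\begin{lemma}\label{lem-mono}
\textup{(a)} $M(\lambda)-M(\lambda')$ is invertible for any distinct $\lambda,\lambda'\in J$.

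\textup{(b)} On $K$ the function $m$ is injective and $m'/n>0$.
\end{lemma}

\begin{proof}
For $t\in\spec T$ let $M_t:=(m-t)/n$. The number $M_t'(\lambda)$ belongs to $\spec M'(\lambda)$, so it is
positive, and $M_t$ is strictly increasing on $J$. The spectrum of $M(\lambda)-M(\lambda')$ consists of the numbers
$M_t(\lambda)-M_t(\lambda')$, whence (a). Also, each $M_t$ has at most one zero in $J$, and at this zero
$m'/n=M_t'>0$, whence (b).
\end{proof}

The set $K$ is a countable union of compact sets, on each of which $m$ is a homeomorphism onto its image.
So the inverse $\mu:m(K)\to K$ of $m\uhr K$ is a Borel function on the Borel set $m(K)=m(J)\cap\spec T$. Consequently,
\[
F(\Omega):=E_T\big(m(\Omega)\big)=E_T\big(m(\Omega\cap K)\big),\qquad\Omega\subset J\text{ Borel},
\]
is a projection-valued measure carried by $K$. On $\ran F(J)$ it is the spectral measure of $\mu(T_{m(J)})$.
We also normalize the $\gamma$-field by setting
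\[
\Psi(\lambda):=\gamma(\lambda)M'(\lambda)^{-1/2},\qquad\lambda\in J.
\]
Each $\Psi(\lambda)$ is an isometry by \eqref{eq-gg}, and $\Psi$ is norm continuous.

Let $I\Subset J$ be an interval, by which we mean that its closure is a compact subset of $J$.
A \emph{partition} $\Delta$ of $I$ is a splitting of $I$ into finitely many disjoint intervals $\Delta_j$, together
with points $\lambda_j\in\overline{\Delta_j}$. Its mesh $|\Delta|$ is the largest length of the $\Delta_j$. Define
\begin{equation}\label{eq-sums}
F_j:=F(\Delta_j),\qquad V_\Delta:=\sum_j\Psi(\lambda_j)F_j,\qquad B_\Delta:=\sum_jM(\lambda_j)F_j.
\end{equation}
The $F_j$ are mutually orthogonal spectral projections of $T$. Hence $B_\Delta$ is self-adjoint, and
\begin{equation}\label{eq-small}
\|B_\Delta\|=\max_j\|M(\lambda_j)F_j\|\le\max_j\sup_{x\in\Delta_j}\frac{|m(\lambda_j)-m(x)|}{|n(\lambda_j)|}\le C_I|\Delta|.
\end{equation}
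The heart of the proof is that $V_\Delta$ diagonalizes $H(B_\Delta)$ in $I$.

\begin{lemma}\label{lem-exact}
Let $I\Subset J$ be open, and let $\Delta$ be a partition of $I$ with $\lambda_j\in\Delta_j$ for all $j$.
Then, for every continuous function $\varphi$ on $\RR$ vanishing outside $I$,
\begin{equation}\label{eq-exact}
\varphi\big(H(B_\Delta)\big)=V_\Delta\Big(\sum_j\varphi(\lambda_j)F_j\Big)V_\Delta^*.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda\in I$. The decomposition $\cG=\ker F(I)\oplus\bigoplus_j\ran F_j$ reduces $M(\lambda)-B_\Delta$.
\begin{itemize}
\item On $\ran F_j$ this operator equals $M(\lambda)-M(\lambda_j)$. It is zero if $\lambda=\lambda_j$, and
it is invertible otherwise, by Lemma \ref{lem-mono}(a).
\item On $\ker F(I)=\ran E_T\big(\RR\setminus m(I)\big)$ it equals $\big(m(\lambda)-T\big)/n(\lambda)$, and it is invertible.
Indeed, either $m(\lambda)\notin\spec T$, or $m'(\lambda)\neq0$ by Lemma \ref{lem-mono}(b), and then $m(I)$ is a neighborhood of $m(\lambda)$.
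\end{itemize}
By Theorem \ref{th-known}(b), the spectrum of $H(B_\Delta)$ in $I$ is contained in the finite set of the (distinct) points $\lambda_j$, and
\[
\ker\big(H(B_\Delta)-\lambda_j\big)=\gamma(\lambda_j)\ran F_j=\Psi(\lambda_j)\ran F_j.
\]
The last equality holds because $M'(\lambda_j)$ commutes with $F_j$. As $\Psi(\lambda_j)$ is an isometry, the orthogonal
projection onto this subspace is $\Psi(\lambda_j)F_j\Psi(\lambda_j)^*=V_\Delta F_jV_\Delta^*$. Now \eqref{eq-exact} is the spectral theorem.
\end{proof}

\section{Unitary equivalence in the limit}\label{sec-limit}

We give \eqref{eq-U} the same meaning as in \cite{KP12}. The integral over an interval $I\Subset J$ is the limit,
as $|\Delta|\to0$, of the sums
\[
\Phi_\Delta:=\sum_{j:\,F_j\ne0}\sqrt{\frac{n(\lambda_j)}{m'(\lambda_j)}}\;\gamma(\lambda_j)F_j,
\]
and the integral over $J$ is the strong limit of these integrals as $I$ increases to $J$.
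If $F_j\neq0$, then $\lambda_j$ is within distance $|\Delta|$ of the compact set $K\cap\overline I$. So, by Lemma \ref{lem-mono}(b),
for small $|\Delta|$ the numbers $m'(\lambda_j)/n(\lambda_j)$ which occur exceed a positive constant depending only on $I$.
In particular, $\Phi_\Delta$ is then well defined.

\begin{lemma}\label{lem-int}
There is an operator $U\in\cL(\cG,\cH)$ with $U^*U=F(J)$ such that, for every interval $I\Subset J$, both $V_\Delta$ and $\Phi_\Delta$
converge in norm to $UF(I)$ as $|\Delta|\to0$. In particular, the integral \eqref{eq-U} exists and equals $U$.
\end{lemma}

\begin{proof}
By \eqref{eq-gg} and \eqref{eq-weyl}, every product $\Psi(\lambda')^*\Psi(\lambda)$ is a function of $T$. Therefore
\[
\Psi(\lambda)\ran F(\Omega)\perp\Psi(\lambda')\ran F(\Omega')\quad\text{for all }\lambda,\lambda'\in J\text{ if }\Omega\cap\Omega'=\emptyset.
\]
For $\xi\in\cG$ and partitions $\Delta$, $\Delta'$ of $I$, Pythagoras' theorem thus gives $\|V_\Delta\xi\|=\|F(I)\xi\|$ and
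\[
\|(V_\Delta-V_{\Delta'})\xi\|^2=\sum_{j,k}\big\|\big(\Psi(\lambda_j)-\Psi(\lambda'_k)\big)F(\Delta_j\cap\Delta'_k)\xi\big\|^2
\le\omega\big(|\Delta|+|\Delta'|\big)^2\|\xi\|^2,
\]
where $\omega$ is the modulus of continuity of $\Psi$ on $\overline I$. So the sums $V_\Delta$ have a norm limit $V_I$, and
$\|V_I\xi\|=\|F(I)\xi\|$. For $I\subset I'$, extending partitions of $I$ to $I'$ shows that $V_{I'}F(I)=V_I$.
Hence the $V_I$ define a single isometry on the union of the subspaces $\ran F(I)$, which is dense in $\ran F(J)$.
Extend it by continuity to $\ran F(J)$ and by zero to $\ker F(J)$, and call the result $U$.
Then $U^*U=F(J)$ and $V_I=UF(I)$, which tends strongly to $U$ as $I$ increases to $J$.

To pass from $V_\Delta$ to $\Phi_\Delta$, note that \eqref{eq-weyl} gives $M'=(m'-n'M)/n$. Thus $\Phi_\Delta=V_\Delta R_\Delta^{1/2}$ with
\[
R_\Delta:=\sum_{j:\,F_j\ne0}\frac{n(\lambda_j)}{m'(\lambda_j)}M'(\lambda_j)F_j
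=F(I)-B_\Delta\sum_{j:\,F_j\ne0}\frac{n'(\lambda_j)}{m'(\lambda_j)}F_j.
\]
The last sum stays bounded, so $R_\Delta\to F(I)$ in norm by \eqref{eq-small}. Hence $R_\Delta^{1/2}\to F(I)$ and $\Phi_\Delta\to UF(I)$.
\end{proof}

We now let the mesh tend to zero in \eqref{eq-exact}. Recall that if $A_k$, $A$ are self-adjoint and
$(A_k-i)^{-1}\to(A-i)^{-1}$ in norm, then $\varphi(A_k)\to\varphi(A)$ in norm for every continuous $\varphi$ vanishing at infinity
\cite[Theorems VIII.19 and VIII.20]{RS}.

\begin{theorem}\label{th-main}
The operator \eqref{eq-U} satisfies $E_H(\Omega)=UE_T\big(m(\Omega)\big)U^*$ for all Borel sets $\Omega\subset J$.
\end{theorem}

\begin{proof}
Let $\varphi$ be continuous with compact support in $J$. Choose an open interval $I\Subset J$ containing the support,
and a sequence of partitions of $I$ as in Lemma \ref{lem-exact} with $|\Delta|\to0$.
Since $M(i)$ is invertible and $B_\Delta\to0$, formula \eqref{eq-krein} shows that $\big(H(B_\Delta)-i\big)^{-1}\to(H-i)^{-1}$ in norm.
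So the left-hand side of \eqref{eq-exact} tends to $\varphi(H)$. On the right-hand side, $V_\Delta\to UF(I)$ and
$\sum_j\varphi(\lambda_j)F_j\to\int\varphi\,dF$, both in norm. Therefore
\[
\varphi(H)=U\Big(\int_J\varphi\,dF\Big)U^*.
\]
For each $f\in\cH$, the finite Borel measures $\langle f,E_H(\cdot)f\rangle$ and $\langle f,UF(\cdot)U^*f\rangle$ on $J$ thus give
the same integral to every such $\varphi$, and so they coincide.
\end{proof}

\begin{corol}\label{cor-main}
The operator $U$ restricts to a unitary map from $\ran E_T\big(m(J)\big)$ onto $\ran E_H(J)$. For this map,
\[
m(H_J)=UT_{m(J)}U^*\qquad\text{and}\qquad H_J=U\mu(T_{m(J)})U^*.
\]
\end{corol}

\begin{proof}
We have $U^*U=F(J)$ by Lemma \ref{lem-int}, and $UU^*=UF(J)U^*=E_H(J)$ by Theorem \ref{th-main}. This proves the unitarity.
By the same theorem, $U$ carries the spectral measure of $\mu(T_{m(J)})$ to that of $H_J$, which is the second identity.
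Applying $m$ gives the first.
\end{proof}

\begin{remark}
Taking adjoints in Lemma \ref{lem-int} shows that $\Phi_\Delta^*\to F(I)U^*$ in norm, so that
\[
U^*=\int_J\sqrt{\frac{n(\lambda)}{m'(\lambda)}}\;dE_T\big(m(\lambda)\big)\,\gamma(\lambda)^*.
\]
Moreover, $\Phi_\Delta\Phi_\Delta^*\to UF(I)U^*=E_H(I)$ for every interval $I\Subset J$. This is the basic formula
\cite[Lemma 4]{KP12}, now without the condition that the endpoints of $I$ are not eigenvalues of $H$.
\end{remark}

\section{Applications}

We indicate what the approximating extensions are in the two examples treated in \cite[Section 4]{KP12}.

\subsection{Direct sums}

Let $S$ be a countable direct sum of copies of one symmetric operator with deficiency indices $(1,1)$ and scalar Weyl function $m$,
and let $(\cG,\Gamma,\Gamma_1)$ be the direct sum of the boundary triplets. The extension $H$ given by $\Gamma_1f=T\Gamma f$
corresponds to $\Gamma':=\Gamma_1-T\Gamma$ and $M=m-T$. Corollary \ref{cor-main} applies with $n=1$, and $\Phi_\Delta=V_\Delta$.
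The boundary condition of $H(B_\Delta)$ is $\Gamma_1f=(T+B_\Delta)\Gamma f$, where
\[
T+B_\Delta=\sum_jm(\lambda_j)F_j+T\big(1-F(I)\big).
\]
In this case the proof amounts to rounding the spectral values of $T$ in $m(I)$ to the finitely many numbers $m(\lambda_j)$.

\subsection{Networks}

Let $L$ be the Laplacian with continuity and Kirchhoff conditions on a locally finite connected graph whose edges have length one,
and let $P$ be the transition operator of the simple random walk on the graph. Take for $\Gamma f$ the values of $f$ at the vertices,
and for $\Gamma'f$ the averages of its outgoing derivatives there. By \cite{KP06}, see also \cite[Section 2.2]{LP}, this is a boundary triplet
with $H=L$ and $\spec H^0=\{(\pi k)^2:\ k\ge1\}$, and \eqref{eq-weyl} holds with
\[
T=P,\qquad m(z)=\cos\sqrt z,\qquad n(z)=-\frac{\sin\sqrt z}{\sqrt z}=2m'(z).
\]
For every gap $J$ of $H^0$, Corollary \ref{cor-main} returns the formulas of \cite{KP12}:
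\[
\cos\sqrt{L_J}=UP_{m(J)}U^*,\qquad U=\sqrt2\int_J\gamma(\lambda)\,dE_P(\cos\sqrt\lambda).
\]
Here $H(B_\Delta)$ is the Laplacian on the same network with the Kirchhoff condition replaced by the generally nonlocal condition
$\Gamma'f=B_\Delta\Gamma f$. This change collapses the spectrum of $L$ in $I$ to finitely many eigenvalues.

\end{document}
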